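\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lk}{\Lambda_k}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Spi}{\mathcal{S}_\pi}
\newcommand{\CSt}{C_t^{\mathrm{St}}}
\newcommand{\Fix}{\mathrm{Fix}_{n-t}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
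\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}

\title{Telescopic Generalized Character Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The transchromatic character isomorphism relates the Morava $E$-theory of a space to a theory of lower height applied to an iterated free loop space. It has been extended to $K(n)$-local coefficients by descent. We use the proper Tate construction to define character maps for all $T(n)$-local spectra, and we prove the character isomorphism for every local system on every $\pi$-finite space. This computes the universal character of an arbitrary $T(n)$-local spectrum.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Sta}, Stapleton extends the character theory of Hopkins, Kuhn, and Ravenel \cite{hkr} to a family of maps from Morava $E_n$ to theories of each height $t<n$. Lurie \cite{Ell3} carried the theory from finite groups to $\pi$-finite spaces, Ben-Moshe \cite{BM} showed that it is coherently compatible with transfers, and Ragimov \cite{Rag} recently descended it from $E_n$ to all $K(n)$-local spectra. These calculations rest on the $p$-divisible group of $E_n$. However, the telescope conjecture is false for $n\geq 2$ \cite{BHLS}, so there are $T(n)$-local spectra that $E_n$ does not detect. In this paper we prove the character isomorphism for all $T(n)$-local spectra.

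Let us recall what is known before stating the result. Fix a prime $p$ and integers $0\leq t<n$, and put $\Lambda=\Z_p^{n-t}$ and $\Lk=\Lambda/p^k\Lambda$. For a finite group $G$ and a finite $G$-CW complex $X$, let
\[
\Fix(X)=\coprod_{\alpha\in\hom(\Lambda,G)}X^{\im\alpha}.
\]
The main theorem of \cite{Sta} provides a nonzero flat $E_n^0$-algebra $\CSt$, which defines a theory of height $t$, and an isomorphism
\[
\CSt\otimes_{E_n^0}E_n^*(EG\times_GX)\cong(\CSt)^*(EG\times_G\Fix(X)).
\]

The ring $\CSt$ is defined by splitting a $p$-divisible group, and the $T(n)$-local sphere has no $p$-divisible group. Height one suggests a substitute. For $p$-adic $K$-theory the ring in question is the union of the fields $\Q_p(\zeta_{p^k})$. The $k$th field is $\pi_0$ of the proper Tate construction for the trivial action of $\Z/p^k$, that is, of the geometric fixed points of the Borel theory. This description makes sense for any spectrum. Let $V$ be the reduced complex regular representation of $\Lambda_1$. For a spectrum $M$ with a possibly trivial action of some $\Lk$, define
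\[
M^{\tau\Lk}=\colim_i\,(S^{iV}\wedge M)^{h\Lk},\qquad
C_t(M)=L_{T(t)}\colim_k M^{\tau\Lk},
\]
where the colimit over $k$ is along inflation. For a space $A$, let
\[
\cL A=\colim_k\Map(B\Lk,A).
\]
If $M$ is a local system of spectra on $A$ and $\alpha\colon B\Lk\to A$ is a point of $\cL A$, then $\alpha^*M$ is a spectrum with a $\Lk$-action. We will construct a character map
\[
\Phi_A\colon C_t\big(\lim_AM\big)\lra\lim_{\alpha\in\cL A}C_t(\alpha^*M).
\]

The closest earlier work is \cite{Rag}. Let $\Spi$ be the category of $\pi$-finite spaces. For a $T(n)$-local spectrum $M$, restriction and transfer make $A\mapsto M^A$ a functor on the category of spans $\Span(\Spi)$. Ragimov defines a character of $M$ to be a transformation $M^{(-)}\to Y^{\cL(-)}$ of such functors. He obtains a universal character, with target $\cL_!M$, from an adjunction. He proves that $\cL_!M$ is $T(t)$-local and that $\cL_!(R^A)\simeq(\cL_!R)^{\cL A}$ for $T(n)$-local commutative rings $R$. These facts become a character isomorphism in the sense of \cite{Sta} once $\cL_!$ has been computed, and he computes it for $K(n)$-local spectra. We compute it for all $T(n)$-local spectra.

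We say that a $p$-local spectrum $M$ has \emph{telescopic complexity at most $n$} if the fiber of $M\to L_n^fM$ is bounded above. This includes all $T(n)$-local spectra, the spectrum $L_n^f\Sph$, and the $p$-localized algebraic $K$-theory of the forms of $BP\langle n-1\rangle$ constructed in \cite{HW}.

\begin{mainthm}
Let $0\leq t<n$.
\begin{enumerate}
\item For every $\pi$-finite space $A$ and every local system $M$ on $A$ of spectra of telescopic complexity at most $n$, the map $\Phi_A$ is an equivalence.
\item For every spectrum $M$ of telescopic complexity at most $n$, every finite group $G$, and every finite $G$-CW complex $X$, the character map gives an equivalence
\[
C_t\big(M^{EG\times_GX}\big)\overset{\simeq}{\lra}C_t(M)^{EG\times_G\Fix(X)}.
\]
\item For $M$ $T(n)$-local and $Y$ $T(t)$-local, there is a natural equivalence
\[
\Map(C_t(M),Y)\simeq\Nat_{\Span(\Spi)}\big(M^{(-)},Y^{\cL(-)}\big).
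\]
Thus the character map commutes with all $\pi$-finite transfers, and $\cL_!M\simeq C_t(M)$.
\item The functor $C_t$ takes nonzero $T(n)$-local commutative rings to nonzero $T(t)$-local commutative rings. If $n\geq2$, there is a $T(n)$-local spectrum $M$ with $L_{K(n)}M=0$ and $C_t(M)\neq0$.
\end{enumerate}
For $M=E_n$, part (2) is the $K(t)$-localization of the isomorphism of \cite{Sta}.
\end{mainthm}

By part (4), the functor $C_t$ does not factor through $K(n)$-localization. Part (1) for local systems of $K(n)$-local $E_n$-modules has its counterpart in \cite{Ell3,BM}. We do not address descent back from $C_t$. For $t=0$ and $M$ $K(n)$-local, Ragimov recovers the rationalization of $M^A$ by taking $GL_n(\Z_p)$-fixed points, and we do not know whether this holds for $T(n)$-local $M$.

The proof has a topological part, which shows that the character map is split, and an algebraic part, which shows that there is no room for a complementary summand. The second uses idempotents in the group rings of symmetric groups. These go back to Jeff Smith \cite[Appendix C]{Rav}, and the idea of using them to turn a vanishing theorem into an inequality of ranks is due to Kuhn and Lloyd \cite{KL}. Lurie's theorem for $E_n$ is an input to the proof, where it supplies the rank count.

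\section{Telescopic Coefficients}

This section studies the functor $C_t$. We first factor it through a symmetric monoidal functor. We then compare it with the ring $\CSt$ and determine some spectra on which it does and does not vanish.

All spectra are $p$-local, categories are $\infty$-categories, and commutative rings are $E_\infty$-rings. We take $T(0)=K(0)=H\Q$ and write $\cK=\Sp_{T(n)}$. The smash product of spectra is $\wedge$. In any other symmetric monoidal category, including $\cK$, the product is $\otimes$ and the unit is $\one$. The constant colimit and limit of $\one$ over a space $A$ are $\one[A]$ and $\one^A$. Mapping spectra are written $\map$.

Two known results are used throughout.

\begin{thm}[{\cite[Theorem A and Section 3.3]{CSY}}]\label{ambi}
The category $\Sp_{T(h)}$ is $\infty$-semiadditive. So is every presentably symmetric monoidal category that receives a colimit preserving symmetric monoidal functor from it. In such a category, $\one[A]\simeq\one^A$ is dualizable for every $\pi$-finite space $A$.
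\end{thm}

\begin{thm}[{\cite{HS}; see \cite[Lemma 2.3]{LMMT}}]\label{nilp}
A ring spectrum is $T(h)$-acyclic if and only if it is $K(h)$-acyclic.
\end{thm}

\subsection{The Target Category}

For a space or a category $\mathcal X$, put $\cL\mathcal X=\colim_k\Fun(B\Lk,\mathcal X)$. The functor $\cL$ preserves finite limits. An object of $\cL\mathcal X$ is an object of $\mathcal X$ with an action of some $\Lk$, and objects of $\mathcal X$ are given the trivial action. The formula in the introduction defines an exact functor $C_t\colon\cL\Sp\to\Sp_{T(t)}$.

We have $V^\Lambda=0$. A proper open subgroup $H\subset\Lambda$ has proper image in $\Lambda_1$, so $V^H\neq0$. This has two consequences. The cofiber of $S^0\to S^{iV}$ is built from cells $\Lambda/H_+\wedge S^j$ with $H$ proper, and $S^0\to S^V$ becomes equivariantly null after smashing with any such $\Lambda/H_+$. In particular $C_t(M\wedge\Lambda/H_+)=0$. By induction on cells,
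\begin{equation}\label{fixed}
C_t(M)\wedge X^{\Lambda}\overset{\simeq}{\lra}C_t(M\wedge X)
\end{equation}
for every finite based $\Lk$-CW complex $X$.

\begin{prop}\label{target}
There are a presentably symmetric monoidal stable category $\cC$, an exact symmetric monoidal functor $q\colon\cL\cK\to\cC$, and a colimit preserving symmetric monoidal functor $u\colon\Sp_{T(t)}\to\cC$, with right adjoint $\Gamma$, such that
\begin{enumerate}
\item $\Gamma q\simeq C_t$;
\item $\Gamma(uY\otimes X)\simeq Y\otimes\Gamma X$ for $Y\in\Sp_{T(t)}$ and $X\in\cC$;
\item $q(\one[\Lambda/H])=0$ for every proper open subgroup $H\subset\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Work in a universe in which $\cK$ is small. The category $\Ind(\cL\cK)$ is presentably symmetric monoidal and stable, and its unit is compact. For $M\in\cL\cK$ we have $\map(\one,M)=\colim_kM^{h\Lk}$.

Let $\widetilde E$ be the ind-object $\colim_iS^{iV}\wedge\one$. By the remarks above, $\widetilde E\otimes\one[\Lambda/H]=0$ for $H$ proper, and the cofiber of $\one\to\widetilde E$ is built from the objects $\one[\Lambda/H]$. Thus $\widetilde E$ is an idempotent algebra. Let $\cI$ be its category of modules, and let $L\colon\cI\to\cC$ be the symmetric monoidal localization that kills the objects $X$ with $T(t)\wedge X=0$. Set $q(M)=L(\widetilde E\otimes M)$. Then (3) holds. The unit functor $\Sp\to\cC$ kills $T(t)$-acyclic spectra, so it induces $u$.

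The functor $g=\map(\one,-)\colon\cI\to\Sp$ preserves colimits. It therefore commutes with smashing with a spectrum and preserves $T(t)$-equivalences. It also preserves local objects, since its left adjoint preserves acyclic objects. Hence $\Gamma L\simeq L_{T(t)}g$, which gives (1) and (2).
\end{proof}

It follows that $C_t$ is lax symmetric monoidal on $\cK$. By Theorem \ref{ambi}, the category $\cC$ is $\infty$-semiadditive.

\subsection{Comparison with Morava $E$-theory}

Let $E_n$ be a Morava $E$-theory of height $n$ over any perfect field, and let $I_t=(p,u_1,\ldots,u_{t-1})$, with $u_0=p$ and $I_0=0$. The next calculation is standard; compare \cite{hkr,BS}.

\begin{prop}\label{Etheory}
The ring $C_t(E_n)$ is even periodic and nonzero, and $\pi_0C_t(E_n)\cong(\CSt)^\wedge_{I_t}$. For a $K(n)$-local $E_n$-module $N$,
\[
C_t(N)\simeq L_{K(t)}\big(C_t(E_n)\wedge_{E_n}N\big).
\]
\end{prop}

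\begin{proof}
By the Thom isomorphism, $E_n^{\tau\Lk}$ is obtained from $E_n^{B\Lk}$ by inverting the Euler class of $V$. This class is the product of the Euler classes $x(\alpha)$ of the nontrivial characters $\alpha$ of $\Lambda_1$. Every nontrivial character $\alpha$ of $\Lk$ has a power that is a nontrivial character of $\Lambda_1$, and $x(\alpha)$ divides $x(\alpha^j)$. So we have inverted $x(\alpha)$ for all nontrivial characters of $\Lk$.

Since $E_n^{B\Lk}$ is finite free, $\colim_kE_n^{\tau\Lk}$ is a flat $E_n$-module. On $E_n$-modules, $T(t)$-localization agrees with $K(t)$-localization. On flat modules it inverts $u_t$ and completes at $I_t$ (see \cite{BS}). In \cite[Section 2]{Sta}, the ring $\CSt$ is the colimit of the rings $\pi_0L_{K(t)}E_n\otimes_{E_n^0}E_n^0(B\Lk)$ with certain elements inverted, one for each nontrivial $\alpha$. These elements are congruent to $x(\alpha)^{p^{kt}}$ modulo $I_t$. Hence the two rings agree modulo every power of $I_t$. It is also shown there that each stage of the colimit is nonzero modulo $I_t$, so $\CSt/I_t\neq0$.

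The last claim follows from $N^{B\Lk}\simeq E_n^{B\Lk}\wedge_{E_n}N$.
\end{proof}

\begin{cor}\label{nonzero}
If $R$ is a nonzero $T(n)$-local commutative ring, then $C_t(R)\neq0$.
\end{cor}

\begin{proof}
By the chromatic Nullstellensatz \cite{BSY}, there is a map of commutative rings from $R$ to a Morava $E$-theory $E_n$ over some algebraically closed field. It induces a ring map $C_t(R)\to C_t(E_n)$, whose target is nonzero.
\end{proof}

\subsection{Vanishing and Nonvanishing}

\begin{prop}\label{vanish}
Let $M\in\cL\Sp$. If the underlying spectrum of $M$ is bounded above or $L_{n-1}^f$-local, then $C_t(M)=0$.
\end{prop}

\begin{proof}
Suppose that $M$ is bounded above. Then so is each $(S^{iV}\wedge M)^{h\Lk}$, and such spectra are $T(t)$-acyclic for $t>0$. For $t=0$, note that $(-)^{h\Lk}$ commutes with rationalization on bounded above spectra, because $B\Lk$ has finite skeleta. The map $S^0\to S^V$ is rationally null as a map of spectra with an action. So the colimit over $i$ is rationally zero.

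Suppose that $M$ is $L_{n-1}^f$-local. The group $\Lambda_1$ is elementary abelian of rank $n-t$. By \cite{BHN} (see also \cite[Section 2]{KL}), there is a retract $X$ of the $p$-localization of a finite based $\Lambda_1$-CW complex such that $X$ is $K(n-1)$-acyclic and $X^\Lambda$ is not $K(t)$-acyclic. Then $M\wedge X=0$, so $C_t(M)\wedge X^\Lambda=0$ by \eqref{fixed}. Since $X^\Lambda$ has type at most $t$, the thick subcategory theorem gives $C_t(M)\wedge T(t)=0$.
\end{proof}

The following result finishes the proof of part (4) of the main theorem. It is not used later.

\begin{prop}
If $n\geq2$, there is a $K(n)$-acyclic $M\in\cK$ with $C_t(M)\neq0$.
\end{prop}

\begin{proof}
Let $F$ be the fiber of $\Sph\to L_n\Sph$. It is $K(n)$-acyclic, and by \cite{BHLS} it is not $T(n)$-acyclic. Since $L_n$ is smashing, $\map(F,-)$ is Bousfield localization with respect to $F$. Thus $R=\map(F,\Sph_{T(n)})$ is a nonzero $T(n)$-local commutative ring. Let $F'$ be the fiber of $\Sph\to L_{n-1}^f\Sph$, which is a filtered colimit of finite spectra of type at least $n$. For dualizable $D\in\cK$ there are natural equivalences
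\begin{equation}\label{RD}
R\otimes D\simeq\map(F,D)\simeq\map\big(F,L_{T(n)}(F\wedge F'\wedge D)\big).
\end{equation}
The second holds because $F'\to\Sph$ is a $T(n)$-equivalence and $\map(F,-)$ kills $L_n\Sph$-modules.

Choose a finite spectrum $W$ of type $t$ with a $v_t$-self map $v$, taking $W=\Sph$ and $v=p$ if $t=0$. We omit suspensions from the notation. Let $U_j=(S^{jV}\wedge\one)^{h\Lambda_j}\in\cK$, and let $\eta_j\colon\one\to U_j$ be the canonical map. By Theorem \ref{ambi}, $U_j$ is dualizable and $C_t(M)\simeq L_{T(t)}\colim_j(U_j\otimes M)$ for $M\in\cK$, where the colimit is formed in spectra. It therefore suffices to find a $K(n)$-acyclic $M\in\cK$ and a class $x\in\pi_0(W\wedge M)$ such that $(v^j\wedge\eta_j)x\neq0$ for all $j$.

Let $g_j=v^{2j}\wedge\eta_j\colon W\wedge\one\to W\wedge U_j$. We claim that $g_j\wedge F\wedge Z_j$ is nonzero on homotopy groups for some finite $Z_j$ of type at least $n$. Suppose not. Passing to filtered colimits shows that $g_j\wedge F\wedge F'\wedge X$ is zero on homotopy groups for every spectrum $X$, so all of these maps are phantom. Then $g_j\wedge g_j\wedge F\wedge F'$ is a composite of two phantom maps, and such a composite is null \cite{CS}. By \eqref{RD}, the map $R\otimes g_j\otimes g_j$ is null. The product $U_j\otimes U_j\to U_{2j}$ carries $\eta_j\otimes\eta_j$ to $\eta_{2j}$. It follows that the canonical map
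\[
W\wedge W\lra v^{-1}W\wedge v^{-1}W\wedge C_t(R)
\]
is null. But this map is nonzero in $K(t)$-homology, by Corollary \ref{nonzero} and Theorem \ref{nilp}. This proves the claim.

Put $M_j=L_{T(n)}(F\wedge Z_j)$. Since $Z_j$ has type at least $n$, we have $g_j\wedge F\wedge Z_j\simeq g_j\otimes M_j$. Choose $x_j\in\pi_*(W\wedge M_j)$ with $g_jx_j\neq0$, and suspend $Z_j$ so that $v^jx_j$ has degree zero. Let $M=L_{T(n)}\bigvee_jM_j$, which is $K(n)$-acyclic. A $v_t$-telescope is $T(n)$-acyclic, so
\[
W\wedge M\simeq\lim_l\,(W/v^l\wedge M).
\]
The partial sums $\sum_{j<l}v^jx_j\in\pi_0(W/v^l\wedge M)$ are compatible, and hence lift to a class $x\in\pi_0(W\wedge M)$. The map $v$ is nilpotent on $W\wedge Z_j$, so the projection of $x$ to $W\wedge M_j$ is exactly $v^jx_j$. Thus $(v^j\wedge\eta_j)x$ projects to $g_jx_j\neq0$.
\end{proof}

\section{Telescopic Generalized Character Maps}

We now construct the character map and prove that it is an equivalence. The argument is an induction on the truncation level of a map of $\pi$-finite spaces. The first two subsections supply the two halves of the inductive step, and the third puts them together. The last identifies $C_t$ with the universal character.

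\subsection{The Topological Part}

For $\pi$-finite $A$ we have $\cL A\simeq\Map(B\Lambda,A)$ by \cite[Proposition 3.4.7]{Ell3}, so $\cL A$ is the loop space used in \cite{BM,Rag}.

\begin{lemma}
If $A$ is $\pi$-finite, then so is $\cL A$.
\end{lemma}

\begin{proof}
The functor $\cL$ preserves finite coproducts, and $\cL BG\simeq EG\times_G\hom(\Lambda,G)$ for finite $G$. For $m\geq2$, each nonempty fiber of $\cL\tau_{\leq m}A\to\cL\tau_{\leq m-1}A$ has as homotopy groups the continuous cohomology groups $H^{m-i}(\Lambda;\pi_mA)$. These are finite.
\end{proof}

Let $A$ be any space and $M\colon A\to\Sp$ a local system. Then $C_t\circ\cL M$ is a local system on $\cL A$, with value $C_t(\alpha^*M)$ at $\alpha$. This construction takes constant systems to constant systems. Applying it to the map from the constant system on $\lim_AM$ to $M$ defines
\[
\Phi_A\colon C_t\big(\lim_AM\big)\lra\lim_{\alpha\in\cL A}C_t(\alpha^*M).
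\]
When $M$ is constant, the composite $M^A\to C_t(M^A)\to C_t(M)^{\cL A}$ is given by pulling back along the evaluation maps $B\Lk\times\Map(B\Lk,A)\to A$ and then applying $M^{B\Lk}\to C_t(M)$. This is the recipe of \cite[Section 3]{Sta}.

We lift the construction to $\cC$. The formula $\chi(M)=q\circ\cL M$ defines symmetric monoidal functors
\[
\chi\colon\Fun(A,\cK)\lra\Fun(\cL A,\cC)
\]
that are natural in $A$. Let $f\colon A\to B$ be a map of $\pi$-finite spaces and write $\bar f=\cL f$. Let $f_!$ and $f_*$ be the left and right adjoints of $f^*$. The equivalence $\bar f^*\chi\simeq\chi f^*$ has mates
\[
\beta_f\colon\bar f_!\chi\lra\chi f_!,\qquad\gamma_f\colon\chi f_*\lra\bar f_*\chi.
\]
When $B$ is a point, $\Gamma(\gamma_f)$ is $\Phi_A$, because $\Gamma$ preserves limits.

Call $f$ \emph{admissible} if $\beta_f$ is an equivalence. By pasting of mates, $\beta_f$ is compatible with composition and with base change. In particular, composites of admissible maps are admissible. For $m\geq-2$, consider the following hypothesis, which is vacuous when $m=-2$:
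\[
(\ast_m)\qquad\text{every $(m-1)$-truncated map of $\pi$-finite spaces is admissible.}
\]

We recall the construction of the norm from \cite[Section 4.1]{HL}. In an $\infty$-semiadditive category, $f_!$ is also right adjoint to $f^*$. The unit $\mu_f\colon\mathrm{id}\to f_!f^*$ and counit $\nu_f\colon f^*f_!\to\mathrm{id}$ are defined by induction on the truncation level. If $f$ is an equivalence, they are inverse to the usual counit and unit. In general, let $\delta\colon A\to A\times_BA$ be the diagonal and let $\pi_1,\pi_2$ be the projections. Then $\nu_f$ is the composite
\[
f^*f_!\simeq\pi_{1!}\pi_2^*\overset{\mu_\delta}{\lra}\pi_{1!}\delta_!\delta^*\pi_2^*\simeq\mathrm{id}.
\]
We use $\nu_f$ to identify $f_!$ with $f_*$, and likewise for $\bar f$. The next lemma follows the pattern of \cite[Section 3.2]{CSY} and \cite{BM}.

\begin{lemma}\label{split}
Assume $(\ast_m)$, and let $f$ be $m$-truncated. Then $\gamma_f\beta_f\simeq\mathrm{id}$. If $f$ is admissible, then also $\beta_f\circ\mu_{\bar f}\simeq\chi(\mu_f)$.
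\end{lemma}

\begin{proof}
The first claim implies the second. Indeed, the mate $\gamma_f$ always satisfies $\gamma_f\circ\chi(\mu_f)\simeq\mu_{\bar f}$, and for admissible $f$ the first claim says that $\beta_f$ is inverse to $\gamma_f$.

By adjunction, the first claim is equivalent to
\[
\chi(\nu_f)\circ\bar f^*\beta_f\simeq\nu_{\bar f}.
\]
We prove this by induction on $m$. It is clear for equivalences. Since $\cL$ preserves pullbacks, $\bar\delta$ is the diagonal of $\bar f$. Thus the rows of the following diagram are $\nu_{\bar f}$ and $\chi(\nu_f)$:
\[
\xymatrix{
\bar f^*\bar f_!\chi\ar[r]^-{\simeq}\ar[d]_{\beta_f}&
\bar\pi_{1!}\bar\pi_2^*\chi\ar[r]^-{\mu_{\bar\delta}}\ar[d]_{\beta_{\pi_1}}&
\bar\pi_{1!}\bar\delta_!\bar\delta^*\bar\pi_2^*\chi\ar[r]^-{\simeq}\ar[d]^{\beta_{\pi_1}\beta_\delta}&
\chi\ar@{=}[d]\\
\chi f^*f_!\ar[r]^-{\simeq}&
\chi\pi_{1!}\pi_2^*\ar[r]^-{\mu_\delta}&
\chi\pi_{1!}\delta_!\delta^*\pi_2^*\ar[r]^-{\simeq}&\chi.}
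\]
The outer squares commute by pasting of mates. The map $\delta$ is $(m-1)$-truncated, and so it is admissible. The middle square commutes by the second claim for $\delta$ and the naturality of $\beta_{\pi_1}$.
\end{proof}

This reduces admissibility to a question about the unit. Let $\iota\in\cL B\Lk$ be the point represented by the identity map.

\begin{prop}\label{unit}
Assume $(\ast_m)$. For an $m$-truncated map $f\colon A\to B$ of $\pi$-finite spaces, the following are equivalent:
\begin{enumerate}
\item $f$ is admissible;
\item $\beta_f(\one)$ is an equivalence;
\item for every base change $f'$ of $f$ along a map $B\Lk\to B$, the map $\beta_{f'}(\one)$ is an equivalence at $\iota$.
\end{enumerate}
In particular, admissible $m$-truncated maps are stable under base change.
\end{prop}

\begin{proof}
The formation of $\beta_f(\one)$ commutes with base change, and every point of $\cL B$ is the image of some $\iota$. So (2) and (3) are equivalent, and (2) is stable under base change. Clearly (1) implies (2).

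Assume (2). By the projection formula, $\beta_f(f^*N)\simeq\beta_f(\one)\otimes\chi(N)$ is an equivalence for every $N\in\Fun(B,\cK)$. Given $M\in\Fun(A,\cK)$, naturality of $\beta_f$ for the map $\nu_f\colon f^*f_!M\to M$ gives
\[
\beta_f(M)\circ\bar f_!\chi(\nu_f)\simeq\chi(f_!\nu_f)\circ\beta_f(f^*f_!M).
\]
The map $f_!\nu_f$ has a section by the triangle identity. Hence the right side has a section, and so does $\beta_f(M)$. By Lemma \ref{split}, $\beta_f(M)$ also has a retraction. It is therefore an equivalence.
\end{proof}

\begin{cor}\label{cover}
Every $0$-truncated map of $\pi$-finite spaces is admissible.
\end{cor}

\begin{proof}
Equivalences are admissible. We check condition (3) above, first for $m=-1$ and then for $m=0$. In both cases $f'$ is the Borel construction on a finite $\Lk$-set $S$. The fiber of $\cL f'$ over $\iota$ is $S^\Lambda$, and $\beta_{f'}(\one)$ at $\iota$ is $q$ applied to the inclusion $\one[S^\Lambda]\to\one[S]$. This is an equivalence by Proposition \ref{target}(3).
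\end{proof}

\subsection{The Algebraic Part}

We show that the $E$-homology of a dualizable $T(n)$-local spectrum bounds the rank of its image under any exact symmetric monoidal functor. We use a variant of Smith's partition whose last row is a single box.

\begin{lemma}\label{smith}
For each $d\geq0$ there are an integer $N$ and an idempotent $e\in\Z_{(p)}[\Sigma_N]$ with the following properties in any idempotent complete, $\Z_{(p)}$-linear, additive symmetric monoidal $1$-category:
\begin{enumerate}
\item $e(\one^{\oplus d})^{\otimes N}=0$;
\item every object $K$ is a retract of $e(\one^{\oplus d}\oplus K)^{\otimes N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda$ be the partition whose $d+1$ rows have lengths $1+(p-1)j$ for $0\leq j\leq d$, and let $N=|\lambda|$. The hook lengths in the first column are $b_j=1+pj$. The hook lengths in the row of $b_j$ are the numbers $b_j-c$, where $0\leq c<b_j$ and $c$ is not one of the $b_i$. No such $c$ is congruent to $1$ modulo $p$. Hence the product $h$ of all the hook lengths is prime to $p$. Let $\theta$ be the irreducible character of $\Sigma_N$ indexed by $\lambda$. By the hook length formula, its central idempotent is
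\[
e=\frac1h\sum_{\sigma\in\Sigma_N}\theta(\sigma)\sigma\in\Z_{(p)}[\Sigma_N].
\]

Let $P=\Z_{(p)}^d$. The module $eP^{\otimes N}$ is free. It is rationally zero by Schur--Weyl duality, because $\lambda$ has more than $d$ rows. So it is zero, which proves (1).

In $(\one^{\oplus d}\oplus K)^{\otimes N}$, the terms with exactly one factor of $K$ form a $\Sigma_N$-invariant summand isomorphic to $Q\otimes K$, where
\[
Q=\Z_{(p)}[\Sigma_N]\otimes_{\Z_{(p)}[\Sigma_{N-1}]}P^{\otimes(N-1)}
\]
and $\Sigma_N$ acts through $Q$. Deleting the last box of $\lambda$ leaves a partition with $d$ rows, and this occurs in $\Q\otimes P^{\otimes(N-1)}$. By the branching rule, $eQ\neq0$. Since $eQ$ is free, $K$ is a retract of $eQ\otimes K$.
\end{proof}

\begin{prop}\label{rank}
Let $X\in\cK$ be dualizable, with $L_{K(n)}(E_n\wedge X)\simeq E_n^{\oplus d}$ as an $E_n$-module. Let $\Psi\colon\cK\to\cD$ be an exact symmetric monoidal functor to a presentably symmetric monoidal stable category. If $\Psi(X)\simeq\one^{\oplus d}\oplus K$, then $K=0$.
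\end{prop}

\begin{proof}
Take $e$ and $N$ from Lemma \ref{smith}, and let $Y=eX^{\otimes N}$. This is a dualizable object of $\cK$. Part (1) of the lemma, applied to the homotopy category of $K(n)$-local $E_n$-modules, gives $L_{K(n)}(E_n\wedge Y)=0$. Hence $Y$ is $K(n)$-acyclic, and so is the $T(n)$-local ring spectrum $\End(Y)\simeq Y^\vee\otimes Y$. By Theorem \ref{nilp} this ring is zero, so $Y=0$. By part (2) of the lemma, $K$ is a retract of $\Psi(Y)=0$.
\end{proof}

\subsection{The Isomorphism}

Call a $\pi$-finite space $W$ \emph{even of rank $d$} if $L_{K(n)}(E_n\wedge W_+)\simeq E_n^{\oplus d}$ as an $E_n$-module. We first treat even spaces and then reduce the general case to them.

A $\pi$-finite space is even when its $K(n)$-homology is finite dimensional and concentrated in even degrees \cite[Proposition 8.4]{HoSt}. This holds for $K(\pi,m)$ with $\pi$ finite abelian (\cite{RW}, \cite[Section 2]{HL}) and for $B\Sigma_N$ (\cite{hkr}, \cite{Str}). Finite products and coproducts of even spaces are even.

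\begin{lemma}\label{wreath}
If $Z$ is even, then so is $E\Sigma_N\times_{\Sigma_N}Z^N$.
\end{lemma}

\begin{proof}
The completed $E_n$-homology of this space is the $N$th extended power of $L_{K(n)}(E_n\wedge Z_+)$ in $K(n)$-local $E_n$-modules. We may therefore replace $Z$ by a finite set of the same rank. The space is then a finite coproduct of products of classifying spaces of symmetric groups.
\end{proof}

We need the character isomorphism for $E_n$ in the following form.

\begin{thm}[{\cite{Ell3}; see also \cite[Section 1]{BM}}]\label{lurie}
There is a nonzero $K(t)$-local commutative $E_n$-algebra $\widehat C$ such that $\widehat C\wedge_{E_n}E_n^A\simeq\widehat C^{\cL A}$ as $\widehat C$-modules for every $\pi$-finite space $A$.
\end{thm}

\begin{prop}\label{even}
Assume $(\ast_m)$. If $W$ is even and $m$-truncated, then $f\colon W\to\ast$ is admissible.
\end{prop}

\begin{proof}
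Let $W$ have rank $d$. By Lemma \ref{split}, $\beta_f(\one)$ is the inclusion of the first summand in a decomposition
\[
q(\one[W])\simeq\one[\cL W]\oplus K.
\]
By Proposition \ref{unit} it suffices to prove that $K=0$. Theorems \ref{ambi} and \ref{lurie} give equivalences of $\widehat C$-modules
\[
L_{T(t)}(\widehat C\wedge\cL W_+)\simeq\widehat C^{\cL W}\simeq\widehat C^{\oplus d}.
\]
Let $\Psi$ be the functor $u\widehat C\otimes q(-)$ from $\cK$ to $u\widehat C$-modules in $\cC$. Then
\[
\Psi(\one[W])\simeq\one^{\oplus d}\oplus(u\widehat C\otimes K),
\]
and Proposition \ref{rank} shows that $u\widehat C\otimes K=0$.

The object $K$ is dualizable, so its endomorphism ring is the $T(t)$-local ring spectrum $\End(K)=\Gamma(K^\vee\otimes K)$. By Proposition \ref{target}(2), the spectrum $\widehat C\wedge\End(K)$ is $T(t)$-acyclic, and hence $K(t)$-acyclic. Since $K(t)_*\widehat C\neq0$, the K\"unneth isomorphism shows that $\End(K)$ is $K(t)$-acyclic. By Theorem \ref{nilp} it is zero, so $K=0$.
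\end{proof}

\begin{thm}\label{all}
For every map $f$ of $\pi$-finite spaces, $\beta_f$ and $\gamma_f$ are equivalences.
\end{thm}

\begin{proof}
By Lemma \ref{split} it suffices to prove that $m$-truncated maps are admissible for every $m$. Corollary \ref{cover} starts the induction. Let $m\geq1$, assume $(\ast_m)$, and let $f\colon A\to B$ be $m$-truncated.

Factor $f$ through its fiberwise $(m-1)$-truncation. The second map in this factorization is admissible, so we may assume that the fibers of $f$ have the form $K(\pi,m)$. By Proposition \ref{unit} we may also assume that $B=B\Lk$. Then $A$ is connected and $m$-truncated.

We claim that there are a connected, even, $m$-truncated space $W$ and a map $g\colon A\to W$ that is injective on $\pi_m$. If $m=1$, then $A=BG$ for a finite group $G$, and we embed $G$ in a symmetric group. If $m\geq2$, the universal cover of $A$ is $Z=K(\pi,m)$, with $N=|\Lk|$ sheets. Sending a point of $A$ to its fiber in $Z$ defines the pretransfer
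\[
g\colon A\lra W=E\Sigma_N\times_{\Sigma_N}Z^N.
\]
On universal covers this is the map $Z\to Z^N$ whose components are the deck transformations, so it is injective on $\pi_m$. The space $W$ is even by Lemma \ref{wreath}. This proves the claim.

Now $f$ is the composite
\[
A\overset{(g,f)}{\lra}W\times B\lra B.
\]
The first map is injective on $\pi_m$, and its source and target are connected and $m$-truncated. It is therefore $(m-1)$-truncated, and so admissible. The second is a base change of $W\to\ast$, so it is admissible by Propositions \ref{even} and \ref{unit}.
\end{proof}

\begin{proof}[Proof of parts (1) and (2) of the main theorem]
For a local system of $T(n)$-local spectra, $\Phi_A$ is $\Gamma(\gamma_f)$ for $f\colon A\to\ast$, which is an equivalence by Theorem \ref{all}. In general, consider the maps of local systems
\[
M\lra L_n^fM\lra L_{T(n)}M.
\]
The fiber of the first is uniformly bounded above, since $\pi_0A$ is finite. The fiber of the second is $L_{n-1}^f$-local. Both properties pass to the limit over $A$. By Proposition \ref{vanish}, the two maps induce equivalences on the source and target of $\Phi_A$. This proves (1).

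For (2), choose $k$ so that every homomorphism $\Lambda\to G$ factors through $\Lk$. The maps from fixed points to homotopy fixed points assemble to a map
\[
EG\times_G\Fix(X)\lra\Map(B\Lk,EG\times_GX)\lra\cL(EG\times_GX)
\]
that is natural in $X$. The map in (2) is $\Phi_{EG\times_GX}$ followed by restriction along this composite. When $X=G/H$, the composite is an equivalence, and (1) applies to $BH$. Both sides of (2) take finite homotopy colimits in $X$ to limits, so the result follows by induction on cells.
\end{proof}

For $M=E_n$, Proposition \ref{Etheory} and our description of $\Phi_A$ by evaluation maps identify (2) with the $K(t)$-localization of the isomorphism in \cite{Sta}.

\subsection{The Universal Property}

It remains to prove part (3). Let $\cT=\cL\Spi$ be the category of $\pi$-finite spaces with an action of some $\Lk$. It has finite limits, and all of its maps are truncated. For $P\in\cT$, write $P^{h\Lambda}=\Map_{\cT}(\ast,P)$. This is the fiber of $\cL(P_{h\Lk})\to\cL B\Lk$ over $\iota$, so it is $\pi$-finite. The functor $(-)^{h\Lambda}$ preserves finite limits, and it takes a space $A$ with trivial action to $\cL A$.

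Call a functor $H\colon\Span(\cT)\to\Sp$ \emph{punctual} if $H(\ast)$ is $T(t)$-local and restriction to points gives an equivalence $H(P)\to H(\ast)^{P^{h\Lambda}}$ for every $P$.

We use the parametrized version, due to Cnossen, Lenz, and Linskens \cite{CLL}, of Harpaz's universal property of spans \cite{Har}. A $\cT$-category is a functor $\cD$ from $\cT^{\mathrm{op}}$ to categories. It is semiadditive if its restriction functors have left adjoints satisfying base change and every map of $\cT$ is ambidextrous in the sense of \cite{HL}. A commutative monoid in a $\cT$-category with $\cT$-limits is a $\cT$-limit preserving functor to it from the parametrized span category, which is generated under $\cT$-limits by the point. The main theorems of \cite{CLL} give the following.
\begin{itemize}
\item[(a)] If $\cD$ is semiadditive, the forgetful functor from commutative monoids in $\cD$ to $\cD(\ast)$ is an equivalence.
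\item[(b)] Let $\cP(P)=\Fun((\cT_{/P})^{\mathrm{op}},\Sp)$. The category of commutative monoids in $\cP$ is $\Fun(\Span(\cT),\Sp)$, and the forgetful functor is restriction to $\cT^{\mathrm{op}}$.
\end{itemize}

\begin{lemma}\label{punctual}
Evaluation at $\ast$ is an equivalence from the category of punctual functors to $\Sp_{T(t)}$.
\end{lemma}

\begin{proof}
Let $\cD(P)=\Fun(P^{h\Lambda},\Sp_{T(t)})$. This $\cT$-category is semiadditive by Theorem \ref{ambi}. The space $P^{h\Lambda}$ is the full subcategory of $\cT_{/P}$ on the maps $\ast\to P$. Right Kan extension therefore gives a fully faithful functor $\cD(P)\to\cP(P)$. It sends $N$ to the presheaf whose value on $P'\to P$ is the limit of $N$ over $(P')^{h\Lambda}$. These functors commute with restriction. They also commute with its right adjoint, because $(-)^{h\Lambda}$ preserves pullbacks.

Hence the commutative monoids in $\cD$ are the commutative monoids in $\cP$ whose underlying object lies in $\cD(\ast)$. By (b) these are the punctual functors, and (a) finishes the proof.
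\end{proof}

\begin{proof}[Proof of part (3) of the main theorem]
By \cite{Har} and Theorem \ref{ambi}, $A\mapsto\one^A$ is a symmetric monoidal functor $\Span(\Spi)\to\cK$, and $M^{(-)}=M\otimes\one^{(-)}$. The formation of span categories commutes with limits and filtered colimits, so $\cL\Span(\Spi)\simeq\Span(\cT)$. Applying $\cL$ thus gives a symmetric monoidal functor $\Span(\cT)\to\cL\cK$, written $P\mapsto\one^P$. For $N\in\cL\cK$, define functors on $\Span(\cT)$ by
\[
H_N(P)=\map_{\cL\cK}(\one,N\otimes\one^P),\qquad J(P)=Y^{P^{h\Lambda}}.
\]
The functor $J$ is punctual, and its restriction to $\Span(\Spi)$ is $Y^{\cL(-)}$.

We first show that $H_M$ is the left Kan extension of $M^{(-)}$ to $\Span(\cT)$. If $A$ has trivial action, a $\Lk$-equivariant span from $A$ to $P$ is the same as a span from $A$ to $P_{h\Lk}$. Thus the functor
\[
\Span(\Spi)\lra\Span(\Fun(B\Lk,\Spi))
\]
has right adjoint $P\mapsto P_{h\Lk}$, with counit given by restriction along $P\to P_{h\Lk}$. Passing to the colimit over $k$, the value of the left Kan extension at $P$ is $\colim_kM^{P_{h\Lk}}\simeq H_M(P)$. Therefore
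\[
\Nat\big(M^{(-)},Y^{\cL(-)}\big)\simeq\Nat(H_M,J).
\]

Next let $S$ be the quotient of $\Lambda$ by a proper open subgroup. Since $\one[S]\simeq\one^S$, we have $H_{M\otimes\one[S]}\simeq H_M(S\times-)$. The endofunctor $S\times-$ of $\Span(\cT)$ is adjoint to itself, and $J(S\times-)=0$ because $S^{h\Lambda}$ is empty. Hence the spectrum of maps from $H_{M\otimes\one[S]}$ to $J$ is zero. Using the cells of $S^{iV}$, and then the fact that $J$ takes $T(t)$-local values, we see that both maps in
\[
H_M\lra\colim_iH_{S^{iV}\wedge M}\lra L_{T(t)}\colim_iH_{S^{iV}\wedge M}
\]
induce equivalences on $\Nat(-,J)$.

The last of these functors is $P\mapsto C_t(M^P)$. It is punctual. Indeed, the map $C_t(M^P)\to C_t(M)^{P^{h\Lambda}}$ is obtained by applying $\Gamma$ to the value at $\iota$ of $\gamma_f(M)$, for $f\colon P_{h\Lk}\to B\Lk$, and so it is an equivalence by Theorem \ref{all}. Lemma \ref{punctual} now gives
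\[
\Nat(H_M,J)\simeq\Map(C_t(M),Y).
\]

By construction, the identity of $C_t(M)$ corresponds to a transformation whose components are the character maps $M^A\to C_t(M)^{\cL A}$. Finally, $\cL_!M$ is $T(t)$-local by \cite[Theorem A]{Rag}. It corepresents the same functor on $\Sp_{T(t)}$ as $C_t(M)$, so the two are equivalent.
\end{proof}

Our last calculation shows what nonconstant coefficients add in the absence of a Thom isomorphism.

\begin{example}
Let $G$ be a finite group. Then $\cL BG$ is the disjoint union of the spaces $BC(\alpha)$, where $\alpha$ runs over the conjugacy classes of homomorphisms $\Lambda\to G$ and $C(\alpha)$ is the centralizer of the image. For a $T(n)$-local spectrum $M$ with a $G$-action, the theorem reads
\[
C_t(M^{hG})\simeq\prod_{[\alpha]}C_t(\alpha^*M)^{hC(\alpha)}.
\]
Take $M=\Sph_{T(n)}\wedge S^\rho$ for a real representation $\rho$ of $G$. By Theorem \ref{ambi}, $M^{hG}$ is the $T(n)$-localization of the Thom spectrum $BG^\rho$. Let $\rho^\alpha$ be the subspace fixed by the image of $\alpha$. Its inclusion in $\rho$ is $C(\alpha)$-equivariant, so \eqref{fixed} gives
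\[
C_t\big(L_{T(n)}BG^\rho\big)\simeq\prod_{[\alpha]}L_{T(t)}\big(C_t(\Sph_{T(n)})\wedge BC(\alpha)^{\rho^\alpha}\big).
\]
When $\rho=0$ and $t=0$, the homotopy groups of the right side are the generalized class functions of \cite{hkr}, with values in the nonzero rational algebra $\pi_*C_0(\Sph_{T(n)})$.
\end{example}

\end{document}
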